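\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of conformal symmetry in relativistic shear-free fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We classify the conformal Killing vectors of shear-free spherically symmetric perfect fluids, neutral or charged, in every spacetime dimension greater than three. No equation of state is imposed, and the vector is not assumed to preserve the flow lines. The integrability conditions for a conformal symmetry are first reduced to one quadrature for arbitrary matter. We then prove that every conformal vector of an expanding model which is not conformally flat is homothetic. Apart from the rotations, such a vector exists only in the Reissner--Nordstr\"om family and in one self-similar family, and the latter has no surface at which it can be matched to a vacuum. The nonexpanding models are also listed. For neutral matter in four dimensions spherical symmetry can be dropped: in an expanding shear-free irrotational perfect fluid a conformal factor can vary only where the Weyl tensor vanishes.
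\end{abstract}

\section{Introduction}

Most exact solutions of the Einstein and Einstein--Maxwell equations have been found by imposing a symmetry, and symmetries also provide the usual scheme for classifying them \cite{stephani,hall}. Conformal Killing vectors are attractive for this purpose because they are more general than isometries and homotheties, yet still give a first integral along each light ray. This generality is useful only if the field equations allow a proper conformal vector, that is, one with a nonconstant conformal factor.

For spherical symmetry the geometric part of the problem is well understood. Maartens et al \cite{maartens} treated static spacetimes and Moopanar and Maharaj \cite{moopanar1} nonstatic ones. Tupper et al \cite{tupper} listed the possible conformal algebras, with canonical metrics in null coordinates, independently of any field equations. For shear-free flows Moopanar and Maharaj \cite{moopanar2} obtained the general conformal vector in comoving coordinates, subject to a system of integrability conditions. They integrated these conditions for vectors parallel to the flow and for inheriting vectors, which map flow lines to flow lines, and left open their combination with the field equations, with or without charge. Manjonjo \cite{manjonjo1} found further solutions in the nonstatic case.

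Less is known once the field equations are imposed. Dyer et al \cite{dyer} reduced the equations of a neutral shear-free perfect fluid for one prescribed vector, and their system was studied by Maharaj et al \cite{maharaj}, Havas \cite{havas} and Govinder et al \cite{govinder}. The work closest to ours is that of Sussman \cite{sussman}. He showed that a shear-free perfect fluid sphere which is not conformally flat has at most one radial conformal vector, found a self-similar class, and gave necessary conditions for such a vector to exist in the other models. Coley and Tupper \cite{coley1,coley2} analysed inheriting vectors, in particular in spherical perfect fluids, and conjectured that their nonexistence results hold more widely. Herrera et al \cite{herrera} constructed anisotropic and dissipative spheres with a vector parallel or orthogonal to the flow. We know of no earlier determination of the expanding shear-free perfect fluids with a conformal vector that avoids an assumption on the vector, even for neutral matter in four dimensions.

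Our aim is to settle this question, including charge and higher dimensions. The main result is that \emph{an expanding shear-free perfect fluid sphere, neutral or charged, admits a proper conformal vector only if it is conformally flat}. In Section 2 the integrability conditions of \cite{moopanar2} are solved for arbitrary matter. The field equations are given in Section 3. In Section 4 we prove that they force the conformal factor to be constant. All models with a conformal vector other than a rotation are listed in Section 5. The assumption of spherical symmetry is removed in Section 6 for neutral matter in four dimensions. In Section 7 we examine the need for our hypotheses.

\section{Conformal Equations}

In dimension $n+2$, $n\geq2$, a shear-free spherical flow has the comoving line element
\[
\mathrm{d}s^2=-\mathrm{e}^{2\nu(t,r)}\mathrm{d}t^2+\mathrm{e}^{2\lambda(t,r)}\left(\mathrm{d}r^2+r^2\mathrm{d}\Sigma^2\right),
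\]
where $\mathrm{d}\Sigma^2$ is the metric of the unit $n$-sphere. With $x=\ln r$, $w=\mathrm{e}^{-\lambda}/r$ and $N=w\,\mathrm{e}^{\nu}$ this becomes
\begin{equation}
\mathrm{d}s^2=w^{-2}\left(h+\mathrm{d}\Sigma^2\right),\qquad h=-N^2\mathrm{d}t^2+\mathrm{d}x^2 . \label{metric}
\end{equation}
The fluid velocity is ${\bf u}=(w/N)\partial_t$. We take $w>0$ and $N\neq0$ to be smooth, not necessarily analytic, for $(t,x)$ in a product of open intervals $I\times J$. The coordinate $t$ may be reparametrised with $N\,\mathrm{d}t$ held fixed. We denote the constant curvature of $\mathrm{d}\Sigma^2$ by $k$. Spherical symmetry is the case $k=1$, and the other values are needed in Section 6. Subscripts denote partial derivatives, dots are derivatives of functions of $t$, and primes are derivatives of other functions of one variable. The Gaussian curvature of $h$ is $-\kappa$, where
\[
\kappa=N_{xx}/N .
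\]

A conformal Killing vector $\bf X$ with conformal factor $\psi$ is defined by ${\cal L}_{\bf X}g_{ab}=2\psi g_{ab}$. We call it homothetic if $\psi$ is constant, zero included. On a connected spacetime it is determined by its values on any open set \cite{hall}. It is also a conformal vector of the product $h+\mathrm{d}\Sigma^2$, with a factor $\chi$ given by
\begin{equation}
\psi=\chi-{\bf X}(w)/w . \label{psi}
\end{equation}

We first recall why $\bf X$ splits; for $n=2$ this is known \cite{carot,tupper}. Let $e_0=N^{-1}\partial_t$, $e_1=\partial_x$, and let $e_i$ be an orthonormal frame of $\mathrm{d}\Sigma^2$. The bivector $e_0\wedge e_1$, the mixed bivectors and the bivectors $e_i\wedge e_j$ are eigenbivectors of the Weyl tensor of the product. Their respective eigenvalues are
\[
\frac{n-1}{n+1}(k-\kappa),\qquad -\frac{n-1}{n(n+1)}(k-\kappa),\qquad \frac{2}{n(n+1)}(k-\kappa).
\]
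Thus the spacetime is conformally flat if and only if $\kappa\equiv k$, and then it has locally the conformal algebra $so(n+2,2)$ of flat space. Where $\kappa\neq k$, the only timelike simple bivectors in the first eigenspace are the multiples of $e_0\wedge e_1$. A conformal flow therefore preserves the tangent spaces of both factors. Consequently $\bf X$ is the sum of a vector field on the $(t,x)$ surface and a vector field on $\Sigma$. Both are conformal with the same factor $\chi$, which is therefore constant. By continuity we have the following statement.

\begin{lemma}\label{split}
If $\kappa\neq k$ on a dense set, then every conformal vector is the sum of homothetic vectors of $h$ and $\mathrm{d}\Sigma^2$ with a common constant $\chi$. For $n=2$ this holds for any metric $\mathrm{d}\Sigma^2$, with $k$ its Gaussian curvature.
\end{lemma}

If $k$ is a nonzero constant then $\chi=0$, and for $k=1$ the second summand is a rotation. We discard the second summand and write ${\bf X}=A\,\partial_t+X^1\partial_x$. The equation ${\cal L}_{\bf X}h=2\chi h$ gives $X^1=\chi x+F(t)$ and, with $B=AN$,
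\begin{subequations}\label{kill}
\begin{align}
N^2A_x=NB_x-BN_x&=\dot F, \label{kill1}\\
B_t+(\chi x+F)N_x&=\chi N. \label{kill2}
\end{align}
\end{subequations}
For $\chi=0$ these are the last two integrability conditions of \cite{moopanar2}, where $A$ and $F$ are called $A^0$ and $F^4$. The vector is inheriting precisely when $A_x=0$, that is, when $F$ is constant. Differentiation of (\ref{kill1}) gives
\begin{equation}
B_{xx}=\kappa B . \label{jacobi}
\end{equation}

We now solve (\ref{kill}) with $\chi=0$. If $F\equiv0$, the conditions say that $A=A(t)$ and that $AN$ depends only on $x$, as in \cite{moopanar2}. Suppose that $F\neq0$. By (\ref{kill2}) there is a function $\zeta$ with $\zeta_x=B$ and $\zeta_t=-FN\neq0$. Then
\[
\mathrm{d}(B^2-F^2)=2B_x\,\mathrm{d}\zeta+2F\,(NB_x-BN_x-\dot F)\,\mathrm{d}t .
\]
So (\ref{kill1}) holds if and only if, locally, $B^2-F^2=U(\zeta)$ with $U'=2B_x$. This proves the next result.

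\begin{theorem}\label{kin}
Near a point where $F\neq0$, the general solution of (\ref{kill}) with $\chi=0$ is
\[
N=-\frac{\zeta_t}{F},\qquad {\bf X}=F\left(\partial_x-\frac{\zeta_x}{\zeta_t}\,\partial_t\right),\qquad \zeta_x^2=U(\zeta)+F^2,\qquad \zeta_{xx}=\tfrac12U'(\zeta),
\]
where $U(\zeta)$ and $F(t)$ are arbitrary and $\zeta_t\neq0$.
\end{theorem}

Where $\zeta_x\neq0$, the function $\zeta$ is given by the quadrature
\[
\int^{\zeta}\frac{\mathrm{d}\bar\zeta}{\sqrt{U(\bar\zeta)+F(t)^2}}=\pm x+x_*(t),
\]
with $x_*(t)$ arbitrary. The curvature is $\kappa=U''/2$, and $w$ is unrestricted. Noninheriting vectors are therefore plentiful as long as the matter is left unspecified.

\section{Field Equations}

We consider a perfect fluid with energy density $\mu$ and pressure $p$, which may carry a convective current:
\[
G_{ab}=(\mu+p)u_au_b+p\,g_{ab}+{\cal F}_{ac}{\cal F}_b{}^{c}-\tfrac14g_{ab}{\cal F}_{cd}{\cal F}^{cd}.
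\]
A cosmological constant is absorbed in $\mu$ and $p$. By the Maxwell equations the radial electric field is $Q(x)w^n$. We put $q=Q^2/(n-1)\geq0$. For $n=2$ a magnetic monopole only adds a constant to $q$.

The Ricci tensor of (\ref{metric}) is
\[
-\kappa h+(n-1)k\,\mathrm{d}\Sigma^2+n\,w^{-1}\nabla\nabla w
\]
up to a multiple of the metric, where $\nabla$ is the connection of the product. The absence of energy flux and the isotropy of the pressure therefore read
\begin{subequations}
\begin{align}
w_t&=-H(t)N, \label{flux}\\
\kappa&=n\,w_{xx}/w-(n-1)k+(n-1)q\,w^{2n-2}. \label{iso}
\end{align}
\end{subequations}
The expansion is $\Theta=(n+1)H$. We call a model \emph{expanding} if $H$ has no zero in $I$, so that contraction is included, and \emph{nonexpanding} if $H\equiv0$. In any model, intervals of these two kinds fill a dense set of times.

In an expanding model $\kappa=w_{txx}/w_t$, and (\ref{iso}) takes the form
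\[
\left[w^{-n}(w_{xx}-kw)-q\,w^{n-1}\right]_t=0 .
\]
Hence, for some function $f(x)$,
\begin{equation}
w_{xx}=P(x,w):=kw+f(x)w^n+q(x)w^{2n-1},\qquad \kappa=P_w . \label{master}
\end{equation}
For $n=2$ this is the equation of Kustaanheimo and Qvist \cite{kq} and Faulkes \cite{faulkes} in other variables. The remaining field equations determine the matter variables through the Hamiltonian constraint and energy conservation:
\begin{subequations}\label{matter}
\begin{align}
\mu&=\frac{n(n+1)}{2}\left[H^2-w_x^2+kw^2+\frac{2f}{n+1}w^{n+1}+\frac{q}{n}w^{2n}\right], \label{mu}\\
\mu_t&=(n+1)(\mu+p)\,w_t/w . \label{energy}
\end{align}
\end{subequations}
From (\ref{master}) and (\ref{mu}) we also have
\begin{equation}
\mu_x=nf'w^{n+1}+\tfrac12(n+1)q'w^{2n}. \label{mux}
\end{equation}

An expanding model is conformally flat if and only if $f\equiv q\equiv0$. If $(f,q)\neq(0,0)$ at some $x$, then $P_w-k$ and $P_{ww}$ are nonzero polynomials in $w$. Since $w_t\neq0$, they vanish for only finitely many $t$. Near such a value of $x$, moreover, $w$ cannot be \emph{separable}, that is, a product of a function of $t$ and a function of $x$, on any open set. Otherwise $P/w=w_{xx}/w$ would be independent of $t$.

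\section{Conformal Factor}

In this section the model is expanding and not conformally flat, and $k$ is any constant. Let $J_1$ be a connected component of the set where $(f,q)\neq(0,0)$. Suppose that ${\bf X}=A\,\partial_t+F\partial_x$ is a nonzero Killing vector of $h$ on $I\times J_1$. We show that $\psi$ is constant.

The curvature $\kappa=P_w$ is invariant under $\bf X$, so
\[
FP_{wx}+{\bf X}(w)P_{ww}=0 .
\]
If $F$ vanished on an interval, then ${\bf X}(w)=Aw_t$ would vanish there and $\bf X$ would be zero. Hence $FP_{ww}\neq0$ on an open dense set. On this set we define
\[
G(x,w)=P_{wx}/P_{ww},\qquad c(t)=H/F,\qquad y=w_x .
\]
By (\ref{flux}) we have ${\bf X}(w)=Fy-HB$, and therefore
\begin{equation}
{\bf X}(w)=-FG,\qquad y+G=cB . \label{cB}
\end{equation}
Equations (\ref{kill2}) and (\ref{flux}) give $cB_t=-HN_x=y_t$. The $t$-derivative of the second relation in (\ref{cB}) thus reduces to $G_ww_t=\dot cB$, or
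\begin{equation}
HG_w=-\dot cA . \label{Gw}
\end{equation}

Since $w_t\neq0$, we may use $(x,w)$ as coordinates and regard $y$ as a function of them. The $x$-derivative at fixed $t$ is then $D=\partial_x+y\,\partial_w$. We obtain
\begin{subequations}\label{sys}
\begin{align}
Dy&=P, \label{sys1}\\
G_{ww}\,y^2+2G_{xw}\,y+G_{xx}+PG_w-P_wG+P_x&=0, \label{sys2}\\
D{\cal I}&=0,\qquad {\cal I}:=\frac{(y+G)^2\,DG_w}{G_w^2}, \label{sys3}
\end{align}
\end{subequations}
the last equation holding where $G_w\neq0$. Here (\ref{sys1}) is (\ref{master}). Equation (\ref{sys2}) is the expanded form of $D^2(y+G)=P_w(y+G)$, which follows from (\ref{jacobi}) and (\ref{cB}). Finally, (\ref{Gw}) and (\ref{kill1}) give $DG_w=-\dot c\dot F/(HN^2)$, while $(y+G)/G_w=-cHN/\dot c$. Thus ${\cal I}=-c^2H\dot F/\dot c$ depends only on $t$, which is (\ref{sys3}).

The main step is to deduce from (\ref{sys}) that $f^2/q$ is locally constant wherever $q>0$. The idea resembles a Painlev\'e test. Equation (\ref{sys2}) makes $y$ an algebraic function of $w$, so the other two equations can be examined at $w=\infty$, however small the physical range of $w$ may be.

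\begin{lemma}\label{key}
The identity $2qf'=fq'$ holds on $J_1$.
\end{lemma}

\begin{proof}
At a zero of $q$ we have $q'=0$, because $q\geq0$, and there is nothing to prove. Where $q>0$, put $\ell=n-1$ and
\[
\sigma=\pm\sqrt{q/n},\quad \gamma=\frac{\sigma'}{\ell\sigma},\quad a=\frac{f}{2(2\ell+1)\sigma},\quad z=\sigma w^{\ell},\quad v=\frac1{z+a}.
\]
The sign of $\sigma$ is chosen below. We must show that $a'=0$. In these variables
\[
P=w\left[k+2(2\ell+1)az+(\ell+1)z^2\right],\qquad P_w=k+(\ell+1)(2\ell+1)(z^2+2az).
\]
Since $\partial_xz=\ell\gamma z$ and $w\,\partial_wz=\ell z$, we find
\begin{equation}
G=w\left(\gamma+\frac{a'}{\ell}\,v\right),\qquad G_w=\gamma-\frac{\ell-1}{\ell}\,a'v+aa'v^2 . \label{Gv}
\end{equation}
Assume that $a'(x_0)\neq0$. After a small change of $x_0$ we also have $a(x_0)\neq0$. Then $G_w(x_0,w)$ is a nonconstant rational function of $w$. We can therefore choose a point $(x_0,w_0)$ of the model at which $F$, $P_{ww}$, $G_w$ and $G_{ww}$ are all nonzero.

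\emph{Passage to formal series.} Replace every function in (\ref{sys}) by its formal Taylor series at $(x_0,w_0)$. The equations then hold in the field of fractions of $\mathbb{R}[[x-x_0,w-w_0]]$. This field contains $K(w)$, where $K$ is the field of formal Laurent series in $x-x_0$, and $P,G\in K(w)$. As $G_{ww}\neq0$, equation (\ref{sys2}) shows that $y$ is algebraic over $K(w)$.

Let $\bar K$ be the algebraic closure of $K$. By the Newton--Puiseux theorem \cite[Chap.~IV]{walker}, the Puiseux series in descending powers of $w$ with coefficients in $\bar K$ form an algebraically closed field. Hence $K(w,y)$ embeds in this field over $K(w)$. In characteristic zero a derivation extends uniquely to an algebraic extension \cite[Chap.~VIII]{lang}. The embedding therefore commutes with $\partial_x$ and $\partial_w$, which act on Puiseux series term by term. So (\ref{sys}) has a Puiseux series solution $y$. In the rest of the proof functions of $x$ stand for their Taylor series at $x_0$. The degree of a series is its highest exponent of $w$, and the symbols $O$ and $o$ compare degrees.

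\emph{Expansion of $y$.} If $\deg y\leq1$ then $\deg Dy\leq1<\deg P$. Hence $\deg y>1$, and $yy_w$ dominates in (\ref{sys1}). The leading term of $y$ is thus $\sigma w^n=wz$ for one of the two signs of $\sigma$, which we now fix. Define $\eta_0$ and $\eta_1$ by
\begin{equation}
(\ell+2)\eta_0=2(2\ell+1)a-\ell\gamma,\qquad 2\eta_1=k-\eta_0'-\eta_0^2, \label{eta}
\end{equation}
and put $y_0=w(z+\eta_0+\eta_1/z)$. Then
\[
\frac{\partial_xy_0+y_0\partial_wy_0}{w}=(\ell+1)z^2+[\ell\gamma+(\ell+2)\eta_0]z+\eta_0'+\eta_0^2+2\eta_1+O(z^{-1}),
\]
which equals $P/w+O(z^{-1})$. The difference $y_1=y-y_0$ therefore satisfies
\[
\partial_xy_1+\partial_w\left(y_0y_1+\tfrac12y_1^2\right)=O(w^{2-n}).
\]
If $y_1\neq0$ has degree $j<n$, the left side has degree $n+j-1$ unless $j=-n$. So $j=-n$ or $j\leq3-2n$, and in both cases $j<2-n$. This means that
\[
y/w=z+\eta_0+\eta_1/z+o(z^{-1}).
\]
Using $Dz=\ell z(\gamma+y/w)$ and $Dv=-v^2(Dz+a')$ we obtain
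\begin{equation}
Dv=-\ell\left(1+\epsilon v+\omega v^2\right)+o(v^2), \label{Dv}
\end{equation}
where
\[
\epsilon=\gamma+\eta_0-2a,\qquad \omega=\eta_1-a^2-\epsilon a+a'/\ell .
\]

\emph{The first integral.} If a nonzero series has degree $j\neq0$, then its image under $D$ has degree $j+\ell$ and is nonzero. Hence (\ref{sys3}) gives ${\cal I}=O(1)$. Since $y+G$ has degree $n$ and $G_w=O(1)$, it follows that
\[
DG_w=O(w^{-2n})=o(v^2).
\]
We compute $DG_w$ from (\ref{Gv}) and (\ref{Dv}) and set the coefficients of $1$, $v$ and $v^2$ equal to zero:
\begin{subequations}
\begin{align}
\gamma'+(\ell-1)a'&=0, \label{c0}\\
(\ell-1)(a''-\ell\epsilon a')+2\ell^2aa'&=0, \label{c1}\\
a'^2+aa''+(\ell-1)\omega a'-2\ell\epsilon aa'&=0. \label{c2}
\end{align}
\end{subequations}
In four dimensions $\ell=1$, and (\ref{c1}) already contradicts $aa'\neq0$.

Let $\ell\geq2$. By (\ref{eta}) we have $(\ell+2)\epsilon=2\gamma+2(\ell-1)a$. Hence $\epsilon$ is constant by (\ref{c0}), and $\eta_0=(\ell+1)a-\ell\epsilon/2$. Now (\ref{c1}) integrates to
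\[
a'=-\frac{\ell^2}{\ell-1}\,a^2+\ell\epsilon a+\mbox{const}.
\]
It follows that
\[
\frac{aa''}{a'}=-\frac{2\ell^2}{\ell-1}\,a^2+\cdots,\qquad \eta_1=\frac{\ell+1}{2(\ell-1)}\,a^2+\cdots,\qquad \omega=-\frac32\,a^2+\cdots,
\]
where each omitted part is a polynomial in $a$ of degree at most one with constant coefficients. Division of (\ref{c2}) by $a'$ gives
\[
-\left[\frac{3\ell^2}{\ell-1}+\frac{3(\ell-1)}{2}\right]a^2+\cdots=0 .
\]
The bracket is positive. So the Taylor series of $a$ is a root of a nonzero polynomial with real coefficients, and is constant. This contradicts $a'(x_0)\neq0$. \qed
\end{proof}

The functions $f$ and $q$ have no common zero in $J_1$. By Lemma \ref{key} there is therefore a smooth function $\gamma$ on $J_1$ with
\[
f'=(n-1)\gamma f,\qquad q'=2(n-1)\gamma q .
\]
Then $G=\gamma w$ and $PG_w-P_wG+P_x=0$. Equation (\ref{sys2}) becomes $2\gamma'w_x+\gamma''w=0$, so $\gamma'w^2$ depends only on $t$. If $\gamma'$ were nonzero anywhere then $w$ would be separable on an open set, which was excluded in Section 3. Thus $\gamma$ is a constant $m$, and
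\begin{equation}
f=f_0\,\mathrm{e}^{(n-1)mx},\qquad q=q_0\,\mathrm{e}^{2(n-1)mx},\qquad (f_0,q_0)\neq(0,0). \label{fq}
\end{equation}
These functions cannot both tend to zero at a finite value of $x$, so $J_1=J$.

From (\ref{psi}) and (\ref{cB}) we now have $\psi=mF$. If $m\neq0$, then (\ref{Gw}) reads $mH=-\dot cA$. This gives $A_x=0$, and so $\dot F=0$ by (\ref{kill1}). The conclusions extend from the dense set by continuity, and we have established the following.

\begin{proposition}\label{prop}
Under the assumptions of this section $J_1=J$, the functions $f$ and $q$ have the form (\ref{fq}), and $\psi=mF$ is constant. If $m\neq0$ then $F$ is constant and $A=A(t)$.
\end{proposition}

\section{Spherical Models}

We set $k=1$ and consider first an expanding model which is not conformally flat. Suppose that it has a conformal vector which is not a rotation. Lemma \ref{split} applies on $I\times J_1$. After subtracting a rotation we are left there with a Killing vector $\bf X$ of $h$. It is nonzero, since a conformal vector is determined by its values on an open set. Hence Proposition \ref{prop} applies. Moreover $\bf X$ is unique up to a constant factor, because a surface of nonconstant curvature has at most one independent Killing vector.

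Let $m=0$. Then $G=0$, and (\ref{cB}) and (\ref{Gw}) give $cB=w_x$ and $\dot c\,w_x=0$. The function $w_x$ cannot vanish on an open set, since this would give $P=0$ there while $w_t\neq0$. So $c$ is locally constant where $F\neq0$. As $F=H/c$ and $H$ has no zeros, $F$ has no zeros either. We can thus normalise $\bf X$ so that $F=H$ and $B=w_x$. With this choice (\ref{kill2}) holds identically, and (\ref{kill1}) becomes
\[
w_xw_{xt}-Pw_t=H\dot H .
\]
By (\ref{mu}) this says that $\mu_t=0$. Also $\mu_x=0$ by (\ref{mux}). The vector therefore exists exactly when $\mu=-p$ is constant. Since $Q$ is constant, the spacetime is then an electrovacuum with a cosmological constant, and is given by Birkhoff's theorem.

Let $m\neq0$. We normalise $F=1$, so that $c=H$ and $A\dot H=-mH$. Thus $A(t)\neq0$, and we can choose $t$ so that $A=-1$. Then $H=H_0\mathrm{e}^{mt}$, and ${\bf X}(w)=-mw$ gives $w=\mathrm{e}^{-mx}W(\tau)$ with $\tau=x+t$. The line element is
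\begin{equation}
\mathrm{d}s^2=-\frac{W'^2}{H_0^2W^2}\,\mathrm{e}^{-2mt}\mathrm{d}t^2+\frac{\mathrm{e}^{2mx}}{W^2}\left(\mathrm{d}x^2+\mathrm{d}\Sigma^2\right), \label{ss}
\end{equation}
and (\ref{master}) becomes
\begin{equation}
W''-2mW'+(m^2-1)W=f_0W^n+q_0W^{2n-1}. \label{ode}
\end{equation}
Conversely, take any $H_0\neq0$, any $q_0\geq0$ and any solution of (\ref{ode}) with $W>0$, $W'\neq0$. Then (\ref{ss}) satisfies (\ref{flux}) and (\ref{master}), and $\partial_x-\partial_t$ is homothetic with $\psi=m$. We have arrived at our main result.

\begin{theorem}\label{main}
Consider an expanding shear-free spherically symmetric perfect fluid, neutral or charged, in dimension $n+2\geq4$. If it is not conformally flat, then all its conformal Killing vectors are homothetic. Its conformal algebra is the rotation algebra $so(n+1)$, except in the following two cases, each of which has exactly one further generator.
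\begin{enumerate}
\item[(i)] The charge $Q$ and $\mu=-p$ are constant. The spacetime belongs locally to the Reissner--Nordstr\"om family with a cosmological constant, and the generator is a Killing vector.
\item[(ii)] The metric is (\ref{ss}), where $W$ solves (\ref{ode}) with $m\neq0$ and $(f_0,q_0)\neq(0,0)$. The generator $\partial_x-\partial_t$ is inheriting and has $\psi=m$.
\end{enumerate}
\end{theorem}

With $T=\mathrm{e}^{-t}$ the generator in (ii) is $T\partial_T+r\partial_r$, the vector assumed in \cite{dyer,moopanar2}. For $n=2$ the neutral members of (ii) are the models studied in \cite{dyer,maharaj,havas,sussman}, and the charged equation (\ref{ode}) is among the Lie reductions of Kweyama et al \cite{kweyama}. The new content of Theorem \ref{main} is that nothing else occurs.

We next ask whether a model (ii) can describe a bounded body. Matching to an electrovacuum across a comoving surface, without a surface layer, requires $p$ to be constant on that surface. By (\ref{matter}) and (\ref{mux}) we have $\mu=\mathrm{e}^{-2mx}\hat\mu(\tau)$ and $p=\mathrm{e}^{-2mx}\hat p(\tau)$, with
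\[
\hat\mu'=(n+1)(\hat\mu+\hat p)\frac{W'}{W}=2m\hat\mu+(n-1)m\left[nf_0W^{n+1}+(n+1)q_0W^{2n}\right].
\]
If $p$ is constant along a flow line, then $\hat p$ equals a constant $p_0$ on an interval. The first equality gives $\hat\mu=CW^{n+1}-p_0$ with $C$ constant, and the second then reads
\[
(n+1)CW^nW'=m\left\{-2p_0+[2C+n(n-1)f_0]W^{n+1}+(n^2-1)q_0W^{2n}\right\}.
\]
If $C=0$ this forces $f_0=q_0=0$. So $C\neq0$, and $W'=\alpha W^{-n}+\beta W+\delta W^n$ for some constants. Equation (\ref{ode}) is now an identity in $W$, and its $W^{-2n-1}$ term gives $\alpha=0$. By (\ref{mu}), $H_0^2\mathrm{e}^{2m\tau}$ is then a nonconstant polynomial $L(W)$, which must satisfy $(\beta W+\delta W^n)L'=2mL$. Comparison of degrees gives $\delta=0$. But then the left side of (\ref{ode}) is linear in $W$, and again $f_0=q_0=0$. Hence the pressure in (ii) is not constant along any flow line.

\begin{corollary}
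Let an expanding shear-free perfect fluid sphere with $\mu+p\not\equiv0$, neutral or charged, be matched without a surface layer to a vacuum or electrovacuum exterior across a comoving surface. If its interior has a conformal vector other than a rotation, then the interior is conformally flat and uncharged, and its density is spatially uniform.
\end{corollary}

It remains to treat nonexpanding models; the static ones have been studied in \cite{maartens,manjonjo2}. Here $w=w(x)$, and (\ref{iso}) shows that $\kappa=\kappa(x)$.

Suppose that $\kappa$ is not constant, and apply Lemma \ref{split} on an interval where $\kappa\neq1$ and $\kappa'\neq0$. Then $F\kappa'=0$ gives $F=0$. Hence $A=A(t)$, and $AN$ is independent of $t$ on that interval. Since $AN$ solves (\ref{jacobi}), it is independent of $t$ for all $x$. So if ${\bf X}\neq0$, the model is static and $\bf X$ is its static Killing vector.

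Suppose that $\kappa$ is a constant different from $1$. Then $h$ has three independent Killing vectors, with $\psi=-Fw'/w$. Those with $F=0$ form a space of dimension at most one, so those with $\dot F=0$ form a space of dimension at most two. Noninheriting vectors therefore exist, and they are proper unless $w$ is constant. This completes the classification.

\begin{theorem}\label{nonexp}
A nonexpanding model which is not conformally flat has three conformal generators besides the rotations if
\[
N_{xx}=\kappa N,\qquad Q^2=w^{2-2n}\left(\kappa+n-1-n\,w''/w\right)
\]
for a constant $\kappa\neq1$. In this case it has proper conformal vectors if and only if $w$ is not constant. Every other such model has only the rotations and, if it is static, the static Killing vector.
\end{theorem}

\section{Irrotational Models}

We now drop spherical symmetry and consider a neutral perfect fluid in four dimensions whose flow is shear-free and irrotational. We use the classification of Barnes \cite{barnes} (see also \cite[Chap.~4]{krasinski}) as corrected by Wylleman and Beke \cite{wylleman}. It shows that where $\Theta\neq0$ and $C_{abcd}\neq0$ the Petrov type is D, and that near each point of an open dense subset of this region one of the following holds.
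\begin{enumerate}
\item[(a)] The density is constant on the hypersurfaces orthogonal to the flow, and $|\Psi_2|^{2/3}g_{ab}$ is a product of two-dimensional metrics, where $\Psi_2$ is the Weyl scalar \cite[Sect.~2.2]{wylleman}.
\item[(b)] The spacetime has spherical, plane or hyperbolic symmetry, with the line element (\ref{metric}), $n=2$ and $k=1$, $0$ or $-1$.
\end{enumerate}
Case (a) contains the expanding generalisations of the C-metric found in \cite{wylleman}, which have a single Killing vector.

In case (a) the Weyl scalar $\hat\Psi_2$ of the product metric $\hat g_{ab}$ satisfies $|\hat\Psi_2|=|\Psi_2|^{1/3}$. Thus $g_{ab}=\hat\Psi_2^{-2}\hat g_{ab}$. By Lemma \ref{split} a conformal vector is homothetic for $\hat g_{ab}$, so ${\bf X}(\hat\Psi_2)=-2\chi\hat\Psi_2$. Hence $\psi=3\chi$ is constant.

In case (b) we have $q=0$ and $f\neq0$. If $\chi=0$, then $\psi$ is constant by Lemma \ref{split} and Proposition \ref{prop}. Let $\chi\neq0$, which requires $k=0$. Then $w_{xx}=fw^2$ and $\kappa=2fw$. Put $\gamma=f'/f$. The relation ${\bf X}(\kappa)=-2\chi\kappa$, together with (\ref{psi}) and (\ref{flux}), gives
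\[
\psi=3\chi+(\chi x+F)\gamma,\qquad HB=(\chi x+F)w_x+(\psi-\chi)w .
\]
On substituting in (\ref{jacobi}) we are left with $2\psi_xw_x+\psi_{xx}w=0$.

Suppose that $\Omega:=\psi_x=\chi(x\gamma)'+F\gamma'$ is nonzero on a small rectangle. Then $w^{-2}=C(t)\Omega$ there. Since $w$ is not separable on any open set, we may shrink the rectangle so that $\dot F\neq0$, $\gamma'\neq0$ and $\Omega=\gamma'\,[F+b(x)]$ with $b'\neq0$. Squaring $w_{xx}/w=fw$ gives
\[
\frac{\left(3\Omega_x^2-2\Omega\Omega_{xx}\right)^2}{f^2\Omega^3}=\frac{16}{C(t)} .
\]
For each $x$ the left side is a rational function of $F$. These functions agree on an interval of values of $F$, so they are identical. But the function belonging to $x$ has exactly one finite pole, at $F=-b(x)$, where the numerator equals $9(\gamma'b')^4$. This contradicts $b'\neq0$.

Hence $\psi_x=\chi(x\gamma)'+F\gamma'=0$. If $\dot F\neq0$ somewhere, this gives $\gamma'=0$ and then $\gamma=0$. So $\psi_t=\dot F\gamma=0$ in every case, and $\psi$ is constant. By continuity we obtain the following result.

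\begin{theorem}\label{irrot}
In a four-dimensional neutral perfect fluid with shear-free irrotational flow, every conformal Killing vector satisfies
\[
\Theta\,C_{abcd}\,\psi_{,e}=0 .
\]
In particular, an expanding model is conformally flat on the open set where the gradient of $\psi$ is nonzero.
\end{theorem}

\section{Discussion}

We have solved the integrability conditions of \cite{moopanar2} and combined them with the Einstein--Maxwell equations. Among shear-free perfect fluid spheres, proper conformal vectors occur only in the conformally flat models and in the nonexpanding models of Theorem \ref{nonexp}. For expanding models with $\mu+p\not\equiv0$ and nonzero Weyl curvature, inheritance is a consequence of the field equations, and a conformal ansatz yields nothing beyond self-similarity.

The hypotheses on the flow and the matter are needed. Theorem \ref{nonexp} shows this for the expansion. An expanding perfect fluid of type D with shear and a proper conformal vector is given in \cite{moopanar1}; see also \cite[Sect.~3.3]{tupper}. For the matter, take $N$ and $\bf X$ from Theorem \ref{kin} with $\dot F\neq0$ and $U''\neq2$. The choice $w=\zeta+w_*(x)$ satisfies (\ref{flux}) with $H=F$ and has $\psi=-Fw_*'/w$. For suitable $w_*$ it therefore gives an expanding anisotropic fluid without heat flux that has a proper noninheriting vector. Alternatively, let $w$ solve the linear equation $nw_{xx}=(\kappa+n-1)w$, so that the pressure is isotropic and heat flux is allowed. Multiplying $w$ by an arbitrary function $\mathrm{e}^{\phi(t)}$ adds $-A\dot\phi$ to $\psi$. Since $A_x\neq0$, we can choose $\phi$ so that locally the model is expanding and the vector is proper.

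Two extensions of Theorem \ref{irrot} remain open. We have not treated charged fluids without spherical symmetry, and we have not treated shear-free flows with vorticity.

\end{document}
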